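# Strong approximation of Cox–Ingersoll–Ross processes: order one for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible order of $L^1$-approximation of a Cox–Ingersoll–Ross process at a fixed time from $n$ values of the driving Brownian motion. On equidistant grids this order is known to tend to zero with the dimension $\delta$ of the process. We construct an adaptive algorithm, based on shooting backward in time, whose error is $O(1/n)$ for every $\delta>0$. This is optimal, apart from one explicitly solvable case. We also prove the conjecture of Hefter and Jentzen that the optimal order on equidistant grids is $\min(1,\delta/2)$, and show that Alfonsi's drift-implicit scheme attains it for all $\delta>1$. Finally, the optimal order for forward step-size control is $\delta/(2-\delta)$ when $\delta<1$, and $1$ otherwise.

## 1. Introduction

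The Cox–Ingersoll–Ross (CIR) process solves $dX_t=(a-kX_t)dt+\sigma\sqrt{X_t}\,dW_t$ on $[0,T]$, with $a,\sigma>0$ and $k\in\mathbb R$. After rescaling space and time this becomes

$$dX_t=(\delta-bX_t)\,dt+2\sqrt{X_t}\,dW_t,\qquad X_0=x_0>0,\quad t\in[0,1],\tag{1}$$

where $\delta=4a/\sigma^2$ and $b=kT$. Zero is accessible exactly when $\delta<2$.

A *method* evaluates $W$ at finitely many times and returns a measurable function $\hat X_1$ of the values seen. It is

- *adaptive* if each evaluation time, and the decision to stop, may depend measurably on the earlier values;
- *forward* if it is adaptive and its evaluation times increase;
- *fixed* if its evaluation times are deterministic.

Let $e_n^{\rm ad}\le e_n^{\rm fw}\le e_n^{\rm fix}$ be the infimum of $\mathbb E|X_1-\hat X_1|$ over the methods of each class that use at most $n$ evaluations on average.

### Previous results

Alfonsi [1] introduced the drift-implicit Euler scheme for $\sqrt X$. Dereich, Neuenkirch and Szpruch [3] proved that it has order $1/2$ for $\delta>2$. Alfonsi [2] and Neuenkirch and Szpruch [12] proved order $1$ for $\delta>4$. Hutzenthaler, Jentzen and Noll [10] obtained a positive order for $\delta>1$. With a truncated Milstein scheme, Hefter and Herzwurm [7] obtained order $\min(1,\delta)/2$ for all $\delta$, with at most an arbitrarily small loss. These upper bounds are summarized in [11].

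For $(\delta,b)=(1,0)$, the process $\sqrt X$ is a reflected Brownian motion, and adaptive methods reach every polynomial order [6]. To my knowledge, no method was known to have order above $\min(1,\delta)/2$ in any other case with $\delta\le4$.

Hefter, Herzwurm and Müller-Gronbach [8, Section 5 and Corollary 14] proved the lower bound

$$e_n^{\rm ad}\ge c/n\qquad\text{if }(\delta,b)\ne(1,0).\tag{2}$$

Hefter and Jentzen [9] proved that methods on equidistant grids have error at least $cn^{-\delta/2}$ when $\delta<2$ and $b\ge0$. Such methods can therefore be arbitrarily slow. They conjectured that the optimal equidistant order is $\min(1,\delta/2)$ for all $\delta$. They also called for methods of a different kind that solve (1) in reasonable time.

### New results

Constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $\delta,b,x_0$. We take $n\ge2$.

**Theorem 1.** *For all $\delta>0$, $b\in\mathbb R$ and $x_0>0$, the algorithm of Section 3 uses at most $n$ evaluations of $W$ and $O(n)$ elementary operations on every path, and satisfies*
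$$\mathbb E|X_1-\hat X_1|\le C/n .$$
*Hence $e_n^{\rm ad}\asymp 1/n$ whenever $(\delta,b)\ne(1,0)$.*

Put $\mathcal E_n=n^{-\delta/2}$ for $\delta<2$, $\mathcal E_n=n^{-1}\log n$ for $\delta=2$, and $\mathcal E_n=n^{-1}$ for $\delta>2$.

**Theorem 2.** *(a) For all $\delta>0$ we have $n^{-\min(1,\delta/2)}\lesssim e_n^{\rm fix}\lesssim\mathcal E_n$. The upper bound is attained on the equidistant grid.*

*(b) For $\delta>1$, Alfonsi's scheme with $n\ge|b|$ steps satisfies*
$$\sup_{t\le1}\mathbb E|X_t-\hat X_t|\lesssim\mathcal E_n,\qquad \mathbb E\sup_{t\le1}|X_t-\hat X_t|\lesssim\mathcal E_n\log n .$$

Part (a) proves the Hefter–Jentzen conjecture, which was open for $1<\delta\le4$. By part (b), Alfonsi's scheme has $L^1$-order one under the strict Feller condition $2a>\sigma^2$.

**Theorem 3.** *We have $e_n^{\rm fw}\asymp n^{-\delta/(2-\delta)}$ for $\delta<1$, and $e_n^{\rm fw}\asymp 1/n$ for $\delta>1$. For $\delta=1$ we have $n^{-1}\lesssim e_n^{\rm fw}\lesssim n^{-1}\log^2n$.*

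The optimal orders are therefore as follows.

| | $0<\delta<1$ | $1<\delta<2$ | $\delta>2$ |
|---|---|---|---|
| fixed | $\delta/2$ | $\delta/2$ | $1$ |
| forward | $\delta/(2-\delta)$ | $1$ | $1$ |
| adaptive | $1$ | $1$ | $1$ |

Every entry is sharp up to constants. Logarithmic gaps remain for fixed methods at $\delta=2$ and for forward methods at $\delta=1$.

### The idea behind Theorem 1

A forward method has to follow $X$ through all its returns to zero. Suppose instead that we only want to decide whether $\sqrt{X_1}<y$. We can solve the equation for $\sqrt X$ backward from the value $y$ at time $1$. While this backward path is positive it cannot cross the true path. So we learn the answer when it reaches time $0$ or the level $0$, and it approaches the boundary at most once. A bisection in $y$ then finds $X_1$.

The backward path is the dual process in the sense of Siegmund [14], although we use no duality theorem. Section 4 smooths the absolute value in the manner of Yamada and Watanabe, as in [1, 5]. Section 5 builds on the idea of [9] of resampling Brownian bridges after coalescence at zero.

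## 2. Preliminaries

We use the following standard facts [4; 13, Chapters IX and XI].

All moments of $\sup_{t\le1}X_t$ are finite. Solutions driven by the same Brownian motion increase with the initial value, decrease with $b$, and stay together once they meet. Consequently, solutions started at $z$ and $z'$ satisfy

$$\mathbb E|X^z_t-X^{z'}_t|=e^{-bt}|z-z'|.\tag{3}$$

The process $e^{bt}X_t$ is a squared Bessel process of dimension $\delta$ run at the clock $u(t)=\int_0^te^{bs}ds$.

Put $Y=\sqrt X$, $y_0=\sqrt{x_0}$ and
$$f(y)=\frac{\delta-1}{2y}-\frac b2\,y.$$
Apply Itô's formula from each rational time up to the next zero of $Y$. It shows that almost surely, on every interval $[s,t]$ on which $Y>0$,

$$Y_t-Y_s=\int_s^tf(Y_v)\,dv+W_t-W_s.\tag{4}$$

**Lemma 4.** *For $0<t\le1$ and $\rho>0$, the density $p_t$ of $Y_t$ satisfies*
$$p_t(\rho)\lesssim(\rho\wedge1)^{\delta-1}\,t^{-1/2}e^{-c(\rho-y_0)^2/t}.$$
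*In particular, $\mathbb P(X_t\le x)\lesssim x^{\delta/2}$ for all $x>0$ and $t\in[0,1]$.*

*Proof.* With $\nu=\delta/2-1$, the Bessel density at time $u$ is
$$\frac\rho u\Big(\frac\rho{y_0}\Big)^\nu e^{-(\rho^2+y_0^2)/(2u)}I_\nu\Big(\frac{\rho y_0}u\Big).$$
Since $I_\nu(x)\lesssim x^\nu(1+x)^{-\nu-1/2}e^x$, this is at most
$$C\rho^{\delta-1}(u+\rho y_0)^{(1-\delta)/2}\,u^{-1/2}e^{-(\rho-y_0)^2/(2u)}.$$
For bounded $u$, the factor $\rho^{\delta-1}(u+\rho y_0)^{(1-\delta)/2}$ is $O(\rho^{\delta-1}u^{-\delta/2})$ if $\rho\le y_0/2$, and $O(\rho^{(\delta-1)/2})$ otherwise. Half of the exponent absorbs $u^{-\delta/2}$ in the first case and the power of $\rho$ in the second.

Now apply the time change, using $u(t)\asymp t$ and $(e^{bt/2}\rho-y_0)^2\ge c(\rho-y_0)^2-Ct^2$. The last claim follows by integration for $x\le x_0/4$, and is trivial for larger $x$. ∎

## 3. Backward shooting: proof of Theorem 1

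### 3.1 The algorithm

For $t\in(0,1]$ and $\rho>0$, define a time scale and a space scale by
$$\ell=\frac{\min(\rho^2,t)}{256\,(1+|\delta-1|+|b|(1+y_0))},\qquad \mu=\min\Big(\rho,\sqrt{t+(\rho-y_0)^2}\Big).$$
Since $\min(\rho^2,t)/\rho\le\min(\rho,\sqrt t)\le\mu$ and $\rho t\le(1+y_0)\mu$, we have

$$\sqrt\ell\le\frac{\mu}{16},\qquad\text{and}\qquad \ell|f|\le\frac\mu{16},\quad \ell|f'|\le\frac1{16}\quad\text{on }[\rho/2,3\rho/2].\tag{5}$$

**A block from $(t,\rho)$ with resolution $N$.** Put $h=\ell/N$ and $B_s=W_{t-s}-W_t$. Run the Euler recursion
$$R_0=\rho,\qquad R_{i+1}=R_i-f(R_i)h+B_{(i+1)h}-B_{ih}$$
up to the first index $i_*$ with $|B_{i_*h}|\ge\sqrt\ell$ or $i_*=N$. By (5), $|R_i-\rho|\le\mu/8$ for $i<i_*$, so the recursion is well defined.

Put $\tau=i_*h$. The block returns $(t',\rho')$, where $t'=t-\tau$ and $\rho'$ is the point of $[\rho-\mu/2,\rho+\mu/2]$ nearest to $R_{i_*}$.

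**A shot from $y>0$ with budget $N$.** Put $(t_0,\rho_0)=(1,y)$ and $M=\lceil\log^2N\rceil$. For $m=1,\dots,M$, obtain $(t_m,\rho_m)$ by a block from $(t_{m-1},\rho_{m-1})$ with resolution $N_m=\lceil N/m^2\rceil$.

The shot answers *below*, meaning $Y_1<y$, if $\rho_M>y_0$. Otherwise it answers *above*. Its cost is $O(N)$ on every path.

**The search with parameter $J$.** Start with $\hat y=2^{J+2}$. For $j=-J,\dots,J$, put
$$d=d_j=2^{-j},\qquad N^{(j)}=\lceil2^J/(J-j+1)^3\rceil,$$
and shoot from $\hat y+d$ and from $\hat y-d$ with budget $N^{(j)}$.

- If the first shot answers *above*, increase $\hat y$ by $2d$.
- Otherwise, if the second shot answers *below*, decrease $\hat y$ by $2d$.
- Otherwise keep $\hat y$.

After the last stage, return $\hat X_1=\hat y^2$.

The total cost is at most $C2^J$. It therefore suffices to prove that the error is $O(2^{-J})$ for large $J$. Given $n$, we then take the largest $J$ with $C2^J\le n$, and return $0$ for the finitely many small $n$.

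### 3.2 A weight function

Put $z=(\rho-y_0)/\sqrt t$ and
$$V(t,\rho)=e^{At}v(\rho)\psi(z),\qquad v(\rho)=\frac{\rho^{\delta/2}}{(1+\rho)^{\delta/2+4}},\qquad\psi(z)=\frac1{\sqrt{1+z^2}}.$$
Let $Q(t,\rho)=[t/2,t]\times[\rho-\mu/2,\rho+\mu/2]$. A block always ends in this box. Let $\mathcal L=-\partial_t+\frac12\partial_\rho^2-f\partial_\rho$ be the generator of the backward equation.

**Lemma 5.** *If the constant $A$ is large enough, the following hold.*

*(a) On $Q(t,\rho)$, the functions $V$ and $\mu$ are comparable to their values at $(t,\rho)$. Also $|\partial_\rho V|\lesssim V/\mu$.*

*(b) $\mathcal LV\le-cV/\ell$.*

*(c) $\mu\,p_t(\rho)\lesssim V(t,\rho)$.*

*(d) $\mathbb P(Y_t\ge\rho)\lesssim V(t,\rho)$ if $\rho>y_0$, and $\mathbb P(Y_t\le\rho)\lesssim V(t,\rho)$ if $\rho\le y_0$.*

*Proof.* (a) Each of $t$, $\rho$ and $\sqrt{t+(\rho-y_0)^2}$ varies by a bounded factor on the box. Moreover $|v'/v|\lesssim1/\rho$ and $|\partial_\rho\log\psi|\le(t+(\rho-y_0)^2)^{-1/2}$.

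(b) We have
$$\frac{\mathcal LV}V=-A+\frac{\frac12v''-fv'}{v}+\frac{z\psi'+\psi''}{2t\psi}+\Big(\frac{v'}v-f\Big)\partial_\rho\log\psi .$$
Direct differentiation gives
$$\frac{\frac12v''-fv'}{v}=-\frac{\delta^2}{8\rho^2}+O\Big(1+\frac1\rho\Big),\qquad \frac{z\psi'+\psi''}{\psi}=-1+\frac{3z^2}{(1+z^2)^2}\le-\frac14 .$$
The last term of $\mathcal LV/V$ is at most $C(\rho+\rho^{-1})(t+(\rho-y_0)^2)^{-1/2}$. This is $O(1+\rho^{-1}+t^{-1/2})$, as one sees by treating $\rho<y_0/2$, $\rho\in[y_0/2,2y_0]$ and $\rho>2y_0$ separately. For large $A$ we obtain $\mathcal LV/V\le-c(\rho^{-2}+t^{-1})$, which implies (b).

(c), (d) By Lemma 4, each of the three quantities is at most $C(\rho\wedge1)^\delta e^{-cz^2}$. For (d) this follows by integration. For (c), use $\mu\le\sqrt{t(1+z^2)}$ when $\rho\ge y_0/2$, and use $\mu\le\rho$ and $t^{-1/2}\lesssim|z|$ otherwise. Finally, $(\rho\wedge1)^\delta e^{-cz^2}\lesssim V$ because $1+\rho\lesssim1+|z|$. ∎

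### 3.3 One block

Fix $(t,\rho)$. Let $\chi$ be a fixed smooth function that equals $1$ on $[1/2,3/2]$ and is supported in $[1/4,2]$. Put $g=-f\,\chi(\cdot/\rho)$, and let $\bar R$ solve
$$\bar R_s=\rho+\int_0^sg(\bar R_u)\,du+B_s .$$
Define
$$K=\frac N\mu\,|\bar R_\tau-R_{i_*}|,\qquad G=\Big\{\sup_{s\le\tau}|B_s|<2\sqrt\ell\Big\}.$$
On $G$, (5) gives $|\bar R_s-\rho|\le\mu/4$ for $s\le\tau$, and also $\rho'=R_{i_*}$.

**Lemma 6.** *We have $\mathbb P(G^c)\le2Ne^{-N/2}$ and $\mathbb EK^2\le C$. There are $q<1$ and $N_*$, independent of $(t,\rho)$, such that $\mathbb EV(t',\rho')\le qV(t,\rho)$ for $N\ge N_*$.*

*Proof.* If $G$ fails, then $B$ moves by more than $\sqrt\ell=\sqrt{Nh}$ from its starting value in one of the $N$ steps. This gives the first bound.

Since $\ell(\rho+1/\rho)\lesssim\mu\le\rho$, we have $\ell\|g^{(k)}\|_\infty\lesssim\mu^{1-k}$ for $k=0,1,2$. Write $\underline s$ and $\overline s$ for the grid points before and after $s$. Integration by parts gives
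$$\int_0^{ih}\big(g(\bar R_s)-g(\bar R_{\underline s})\big)ds=\int_0^{ih}(\overline s-s)\,d\big[g(\bar R_s)\big].$$
By Itô's formula and Doob's inequality, the maximum of its modulus over $i\le N$ has $L^2$-norm at most
$$Ch\big(\ell\,\|gg'+\tfrac12g''\|_\infty+\sqrt\ell\,\|g'\|_\infty\big)\lesssim\mu/N .$$
Up to index $i_*$, the $R_i$ are the Euler iterates for the drift $g$. As $\ell\|g'\|_\infty\lesssim1$, the discrete Gronwall lemma gives $\mathbb EK^2\le C$.

Let $\tau'=\tau\wedge\inf\{s:|B_s|\ge2\sqrt\ell\}$. Up to time $\tau'$ the point $(t-s,\bar R_s)$ stays in $Q(t,\rho)$. Also
$$\mathbb E\tau'\ge\ell\,\mathbb P\Big(\sup_{s\le\ell}|B_s|<\sqrt\ell\Big)\ge c\ell.$$
Itô's formula and Lemma 5(a),(b) give
$$\mathbb EV(t-\tau',\bar R_{\tau'})\le(1-c)V(t,\rho).$$
By Lemma 5(a),
$$|V(t',\rho')-V(t-\tau',\bar R_{\tau'})|\lesssim V(t,\rho)\,(K/N+\mathbf 1_{G^c}).$$
The last claim follows for large $N$. ∎

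### 3.4 One shot

We say that a shot from $y$ *fails with margin $d$* if it answers *above* while $Y_1\le y-d$, or answers *below* while $Y_1\ge y+d$.

**Proposition 7.** *There is $\kappa\in(0,1]$ such that for all large $N$, uniformly in $0<d\le y$, the probability of failure with margin $d$ is at most*
$$\frac{C}{(1+y)^4\,N}\Big(\frac{y}{dN}\Big)^\kappa+CN^{-10}.$$

*Proof.* **Step 1: conditioning.** The times $1-t_m$ are stopping times of the reversed Brownian motion $(W_{1-s}-W_1)_{s\le 1}$. Let $\mathcal H_m$ be the associated stopped $\sigma$-fields. By the strong Markov property, Lemma 6 applies to block $m$ conditionally on $\mathcal H_{m-1}$.

Write $K_m$, $G_m$ and $\bar\rho_m$ for $K$, $G$ and $\bar R_\tau$ in block $m$. These are $\mathcal H_m$-measurable. Put $V_m=V(t_m,\rho_m)$. For large $N$ every $N_m$ exceeds $N_*$, so

$$\mathbb E[V_m\mid\mathcal H_{m-1}]\le qV_{m-1},\qquad V_m\lesssim V_{m-1},\qquad\mathbb E[K_m^2\mid\mathcal H_{m-1}]\lesssim1.\tag{6}$$

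Given $\mathcal H_m$, the variable $Y_{t_m}$ has density $p_{t_m}$. For a stopping time with finitely many values, this holds because $Y_t$ is independent of the increments of $W$ after time $t$. The general case follows by approximating $1-t_m$ from above and using the continuity of $Y$.

The event $G^*=\bigcap_{m\le M}G_m$ has probability at least $1-CN^{-10}$.

**Step 2: the gap to the true path.** Put $D_m=\rho_m-Y_{t_m}$ and $\theta_m=\min(|D_m|/\rho_m,1/4)$. Consider block $m$ on the event $G_m$, and let $\Delta(s)=\bar R_s-Y_{t_{m-1}-s}$.

Whenever $|\Delta(s)|<\rho_{m-1}/4$, both paths lie in $[\rho_{m-1}/2,3\rho_{m-1}/2]$. By (4) and (5), $\Delta$ is then differentiable, with $|\Delta'|\le|\Delta|/(16\ell)$. Hence $\Delta$ keeps its sign during the block, and
$$|\bar\rho_m-Y_{t_m}|\ge\tfrac12\rho_{m-1}\theta_{m-1}.$$
This holds even if $Y$ hits zero during the block.

We also have $|\rho_m-\bar\rho_m|\le\rho_{m-1}K_m/N_m$ and $\rho_m\le\frac32\rho_{m-1}$. So if $K_m/N_m\le\theta_{m-1}/4$, then $D_m$ has the sign of $D_{m-1}$ and $\theta_m\ge\theta_{m-1}/6$.

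Now suppose that $G^*$ holds and $|Y_1-y|\ge d$, so that $\theta_0\ge d/(4y)$. Suppose that $m$ is the first index at which $D_m$ does not have the sign of $D_0$. Then two things must happen:

1. $Y_{t_m}$ lies between $\bar\rho_m$ and $\rho_m$.
2. $K_l/N_l>6^{-l}d/(4y)$ for some $l\le m$. Otherwise induction would give $\theta_l\ge6^{-l}d/(4y)$, with no change of sign, for all $l\le m$.

**Step 3: the probability of a sign change.** The second event is $\mathcal H_m$-measurable. By Lemma 5(a),(c), on $G_m$ the first event has probability at most $CV_{m-1}K_m/N_m$ given $\mathcal H_m$. Thus, for $\kappa\in(0,1]$, the probability that $G^*$ holds, $|Y_1-y|\ge d$ and the sign changes is at most
$$C\sum_{m\le M}\sum_{l\le m}\mathbb E\Big[V_{m-1}\frac{K_m}{N_m}\Big(\frac{4\cdot6^l\,y\,K_l}{d\,N_l}\Big)^\kappa\Big].$$
Successive conditioning with (6) gives $\mathbb E[V_{m-1}K_mK_l^\kappa]\lesssim q^mV_0$ for $l\le m$. Here, for $l<m$, we use $V_l\lesssim V_{l-1}$ in block $l$ and the contraction in the other blocks. The sum is therefore at most
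$$\frac{CV_0}N\Big(\frac y{dN}\Big)^\kappa\sum_{m\ge1}m^5(6^\kappa q)^m .$$
Choose $\kappa$ with $6^\kappa q<1$, and note that $V_0\lesssim(1+y)^{-4}$.

**Step 4: the final decision.** Suppose the shot fails although $D_M$ has the sign of $D_0$. Then either $y_0<\rho_M<Y_{t_M}$ or $Y_{t_M}<\rho_M\le y_0$. By Lemma 5(d), this has probability at most $C\,\mathbb EV_M\lesssim q^M\lesssim N^{-10}$. ∎

### 3.5 The search

By induction, at the start of stage $j$ the point $\hat y$ is a positive multiple of $4d_j$. The intervals $I_j=[\hat y-4d_j,\hat y+4d_j]$ are nested, and $I_{-J}=[0,2^{J+3}]$. The shots of stage $j$ start from points $y\in d_j\mathbb N$ with $3d_j\le y\le2^{J+3}$.

Suppose that $Y_1\in I_j$ and that neither shot of stage $j$ fails with margin $d_j$. In the three cases of the update rule we then have $Y_1>\hat y$, $Y_1<\hat y$ and $|Y_1-\hat y|<2d_j$ respectively. So $Y_1\in I_{j+1}$.

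There are three possibilities.

- If $Y_1\notin I_{-J}$, the error is at most $Y_1^2\le2^{-J}Y_1^3$.
- If $Y_1\in I_{-J}$ and no shot fails, the error is at most $C2^{-J}(1+Y_1)$.
- Otherwise there is a first failure, say at stage $j$ and point $y$. Both $Y_1$ and the final $\hat y$ lie in $I_j\subset[0,3y]$, so the error is at most $48\,d_jy$.

A shot from a deterministic point is defined whether or not the search performs it. We may therefore sum the bound of Proposition 7 over all possible pairs $(j,y)$. Uniformly in $d>0$,
$$\sum_{y\in d\mathbb N}d\,\frac{y^{1+\kappa}}{(1+y)^4}\le\int_0^\infty\frac{dy}{(1+y)^2}=1,\qquad\sum_{y\in d\mathbb N,\ y\le2^{J+3}}d\,y\lesssim4^J .$$
With $i=J-j$ we obtain
$$
\begin{aligned}
\mathbb E|X_1-\hat X_1|&\lesssim2^{-J}+\sum_{j=-J}^J\Big(\frac{(d_jN^{(j)})^{-\kappa}}{N^{(j)}}+\frac{4^J}{(N^{(j)})^{10}}\Big)\\
&\lesssim2^{-J}\Big(1+\sum_{i\ge0}(i+1)^62^{-\kappa i}\Big)\lesssim2^{-J}.
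\end{aligned}
$$
Together with (2), this proves Theorem 1. ∎

**Remark.** In a simulation, the values of $W$ are generated by Brownian bridge sampling and can be kept in a sorted linked list. Each shot visits decreasing times, so it traverses the list once. At stage $j$ the list has $O(2^J/(J-j+1)^2+J)$ entries. The total work, including sampling, is thus still $O(n)$.

## 4. Upper bounds for fixed and forward methods

Let $r\in(0,1]$ and $\gamma\in\{1/2,1\}$. Put
$$\Lambda=\Lambda_\gamma(r)=\int_0^1\frac{u^{\delta/2-1}}{(u+r)^{\gamma}}\,du\asymp\begin{cases}r^{\delta/2-\gamma},&\delta<2\gamma,\\ \log(2/r),&\delta=2\gamma,\\ 1,&\delta>2\gamma.\end{cases}$$
Lemma 4 and integration by parts give $\mathbb E(X_t+r)^{-\gamma}\lesssim\Lambda$. Note that $r\Lambda_1(r)\asymp\mathcal E_n$ when $r\asymp1/n$.

### 4.1 Two tools

**Lemma 8.** *Let $\hat X$ be a real Itô process with $\hat X_0=x_0$ and*
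$$d\hat X_t=(\delta-b\hat X_t+\alpha_t)\,dt+2\Big(\sqrt{\hat X_t^+}+\beta_t\Big)dW_t.$$
*For every stopping time $\tau\le1$,*
$$\mathbb E|X_\tau-\hat X_\tau|\lesssim r^\gamma\Lambda+\mathbb E\int_0^1\Big(|\alpha_t|+\frac{\beta_t^2}{r^\gamma(\hat X_t^++r)^{1-\gamma}}\Big)dt.\tag{7}$$

*Proof.* Put
$$D=X-\hat X,\qquad \eta=r^\gamma(X+r)^{1-\gamma},\qquad\omega=\frac{\eta}{X+r},\qquad\Psi=\sqrt{D^2+\eta^2}.$$
Then $\Psi\ge\eta\ge r$. We also have $\Psi\gtrsim r^\gamma(\hat X^++r)^{1-\gamma}$. For $\gamma=1/2$ this follows from $r(\hat X^++r)\le\eta^2+r|D|\le2\Psi^2$.

Write $a_D,a_\eta$ for the drifts of $D,\eta$, and $v_D,v_\eta$ for their diffusion coefficients. Itô's formula gives $a_\eta\le C\omega+|b|\eta$ and $v_\eta^2\le\eta\omega$. Next,
$$\Big(\sqrt X-\sqrt{\hat X^+}\Big)^2\le\min\Big(|D|,\frac{D^2}X\Big)\le\frac{2\Psi^2}{X+r},$$
as one sees by treating $X\ge r$ and $X<r$ separately. Hence $v_D^2\le16\Psi^2/(X+r)+8\beta^2$. The drift of $\Psi$ is
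$$\frac{Da_D+\eta a_\eta}\Psi+\frac{(\eta v_D-Dv_\eta)^2}{2\Psi^3}\le|b|\Psi+|\alpha|+C\omega+\frac{8\beta^2}\Psi .$$
Apply this to $e^{-|b|t}\Psi_t$, localize, and use Fatou's lemma. Since $\Psi_0\lesssim r^\gamma$ and $\mathbb E\omega_t\lesssim r^\gamma\Lambda$, we obtain (7). ∎

The second tool bounds the time that a scheme spends near zero. Define $S:\mathbb R\to\mathbb R$ by $S(0)=0$ and
$$S'(x)=\int_0^1u^{\delta/2-1}(ux^++r)^{-\gamma}du.$$
The function $S$ is concave, and $S'$ is Lipschitz and piecewise $C^1$. Itô's formula therefore applies, with $S''=0$ on $(-\infty,0]$. Differentiating $x^{\delta/2}S'(x)=\int_0^xu^{\delta/2-1}(u+r)^{-\gamma}du$ gives

$$\delta S'+2x^+S''=2(x^++r)^{-\gamma}.\tag{8}$$

From the definition we also get

$$(x^++r)^{-\gamma}\lesssim S'\lesssim r^{-\gamma},\qquad|S''|\lesssim\frac{r^{-\gamma}}{x^++r},\qquad x^+S'\le\Lambda(1+x^+).\tag{9}$$

The last bound holds because $xS'(x)$ increases, $S'$ decreases and $S'(1)=\Lambda$. By concavity, if $\mathbb E|\hat X_1|\lesssim1$, then

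$$\mathbb ES(\hat X_1)-S(x_0)\le S'(x_0)\,\mathbb E|\hat X_1-x_0|\lesssim\Lambda.\tag{10}$$

### 4.2 Alfonsi's scheme: proof of Theorem 2(b)

Let $\delta>1$, $h=1/n$ and $t_k=kh$. Take $\gamma=1$ and $r=h$. The scheme is $\hat X=\hat Y^2$, where $\hat Y_0=y_0$ and, for $t=t_k+s$ with $0<s\le h$, $\hat Y_t$ is the unique positive solution of
$$\hat Y_t-sf(\hat Y_t)=Z_t:=\hat Y_{t_k}+W_t-W_{t_k}.$$
Put
$$\lambda=\frac1{1-sf'(\hat Y)}=\Big(1+\frac{bs}2+\frac{(\delta-1)s}{2\hat X}\Big)^{-1}\in(0,1+|b|h].$$
Implicit differentiation gives $\partial_Z\hat Y=\lambda$, $\partial_s\hat Y=\lambda f$ and $\partial_Z^2\hat Y=sf''\lambda^3$. By Itô's formula,

$$d\hat X=\Big[\lambda(\delta-1-b\hat X)+\lambda^2+(\delta-1)\frac{s\lambda^3}{\hat X}\Big]dt+2\lambda\hat Y\,dW.\tag{11}$$

Put $\pi_t=h/(\hat X_t+h)$. Then $s\lambda/\hat X\lesssim\pi$ and $|1-\lambda|\lesssim\pi+h$. The coefficients in (11) have linear growth, so $\mathbb E\sup_t\hat X_t^2\lesssim1$. Since $\pi\hat X\le h$, the perturbations in Lemma 8 satisfy
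$$|\alpha|+\beta^2/h\lesssim\pi+h(1+\hat X).$$
We claim that $\mathbb E\int_0^1\pi_t\,dt\lesssim h\Lambda$.

Since $\lambda\ge\lambda^2-Ch$, the drift in (11) is at least $\delta\lambda^2-C(h+\hat X)$. By (8) and (9), the drift of $S(\hat X)$ is then at least $2\lambda^2\pi/h-C\Lambda(1+\hat X)$. So (10) gives
$$\mathbb E\int_0^1\lambda_t^2\pi_t\,dt\lesssim h\Lambda.$$
To remove the factor $\lambda^2$, write $\mathbb E_k$ for expectation given the past at time $t_k$. It suffices to show that

$$\mathbb E_k\int_{t_k}^{t_{k+1}}\pi_t\,dt\lesssim h\,\pi_{t_k}\lesssim\mathbb E_k\int_{t_k}^{t_{k+1}}\lambda_t^2\pi_t\,dt.\tag{12}$$

We have $\hat Y_t\ge\frac23Z_t$. Thus $\pi_t\lesssim\pi_{t_k}$ unless $Z_t<\hat Y_{t_k}/2$. That event has conditional probability at most $\min(1,4h/\hat X_{t_k})\lesssim\pi_{t_k}$. As $\pi\le1$, the first inequality in (12) follows.

With conditional probability at least $c$, we have $W_t-W_{t_k}\in[\sqrt h,2\sqrt h]$ throughout the second half of the step. At those times $\hat Y_t\ge\frac23\sqrt h$. Hence $\lambda_t\ge c$ and, by the defining equation, $\hat Y_t\lesssim\hat Y_{t_k}+\sqrt h$. This gives the second inequality in (12), and the claim.

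Lemma 8 now yields $\mathbb E|X_\tau-\hat X_\tau|\lesssim\mathcal E_n$ for all stopping times $\tau\le1$. Taking first passage times, and also using second moments, we get
$$\mathbb P\Big(\sup_t|X_t-\hat X_t|\ge u\Big)\lesssim\min(1,\ \mathcal E_n/u,\ u^{-2}).$$
Integration over $u$ completes the proof. ∎

### 4.3 An explicit scheme for every $\delta>0$

Fix a small constant $\varepsilon\le e^{-|b|}/8$, chosen below. Start at $\tau_0=0$ with $\hat X_0=x_0$. Given $x_k=\hat X_{\tau_k}$, take the step
$$h_k=\min\big(\varepsilon r^\gamma(x_k\vee r)^{1-\gamma},\,1-\tau_k\big),\qquad\tau_{k+1}=\tau_k+h_k.$$
For $t=\tau_k+s$ with $0\le s\le h_k$, put
$$\hat X_t=\begin{cases}e^{-bs}Z_t^2+(\delta-1)s,\quad Z_t=\sqrt{x_k}+W_t-W_{\tau_k},&\text{if }x_k\ge r,\\ x_k+s,&\text{if }x_k<r.\end{cases}$$
We call these *regular* and *boundary* steps. This is a forward method. The process $\hat X$ may be negative, but $\hat X\ge-1$. In a regular step,
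$$d\hat X=(\delta-b\hat X+\alpha)\,dt+2e^{-bs}Z\,dW,\qquad\alpha=b(\delta-1)s+e^{-bs}-1=O(s),$$
and $e^{-2bs}Z^2=\hat X^++O(s(1+\hat X^+))$. The coefficients have linear growth, so $\mathbb E\sup_t\hat X_t^2\lesssim1$.

**Occupation bound.** We first show that

$$\mathbb E\sum_kh_k(x_k\vee r)^{-\gamma}\lesssim\Lambda.\tag{13}$$

Until $\varepsilon$ is chosen, constants do not depend on it. Consider a regular step from $x=x_k$, and write $\mathbb E_k$ for expectation given the past at time $\tau_k$. We have $s/x\le\varepsilon(r/x)^\gamma$. On the event $F=\{Z_t\ge\sqrt x/2\}$, this gives $\hat X_t\asymp Z_t^2\gtrsim x$. Also $\mathbb P_k(F^c)\lesssim(s/x)^2\le r/x$. Hence
$$\mathbb E_k\hat X_t^+\lesssim x,\qquad\mathbb E_k(\hat X_t^++r)^{-1}\lesssim1/x.$$
By (8) and (9), the drift of $S(\hat X)$ is at least
$$2(\hat X^++r)^{-\gamma}-C\Lambda(1+\hat X^+)-Csr^{-\gamma}\big(1+(\hat X^++r)^{-1}\big).$$
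Apply Jensen's inequality to the first term and use $sr^{-\gamma}\le\varepsilon x^{1-\gamma}$ in the last. The conditional mean of the drift is then at least
$$(c-C\varepsilon)x^{-\gamma}-C\Lambda(1+x).$$
Fix $\varepsilon$ so that $C\varepsilon\le c/2$.

In a boundary step, $S(\hat X)$ increases at rate at least $S'(2r)\gtrsim r^{-\gamma}$. Summing over all steps and using (10) proves (13).

**Error bound.** In a boundary step, $|\alpha|\lesssim1$ and $\beta^2\le2r$. So the integrand in (7) is $O(1)$.

In a regular step, $\beta=e^{-bs}Z-\sqrt{\hat X^+}$. On $F$ we have $|\beta|\lesssim s(Z+1/Z)$. On $F^c$ we have $\beta^2\lesssim(W_t-W_{\tau_k})^2+s$, so $\mathbb E_k[\beta^2\mathbf 1_{F^c}]\lesssim s^3/x^2$. The conditional mean of the integrand in (7) is therefore at most a constant times
$$s+\frac{s^2(x+1/x)}{r^\gamma x^{1-\gamma}}+\frac{s^3}{x^2r}\lesssim r^\gamma(x^{-\gamma}+1+x^2).$$
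For the last term we used $3\gamma-1\ge\gamma$. Lemma 8 and (13) now give

$$\mathbb E|X_1-\hat X_1|\lesssim r^\gamma\Lambda_\gamma(r).\tag{14}$$

**The upper bound in Theorem 2(a).** Take $\gamma=1$ and $r=1/(\varepsilon n)$, for $n\ge1/\varepsilon$. The grid is equidistant with $n$ steps, and (14) is $O(\mathcal E_n)$.

**The upper bounds in Theorem 3.** Take $\gamma=1/2$. By (13), the expected number of steps is $O(r^{-1/2}\Lambda_{1/2}(r))$. This is at most $n$, for large $n$, if we choose
$$r=\begin{cases}Cn^{-2/(2-\delta)},&\delta<1,\\ Cn^{-2}\log^2n,&\delta=1,\\ Cn^{-2},&\delta>1,\end{cases}$$
with $C$ large. Then (14) gives errors of order $n^{-\delta/(2-\delta)}$, $n^{-1}\log^2n$ and $n^{-1}$ respectively. ∎

## 5. Lower bounds

Together with (2), the next proposition gives all the lower bounds in Theorems 2 and 3.

**Proposition 9.** *If $0<\delta<2$, then $e_n^{\rm fix}\gtrsim n^{-\delta/2}$ and $e_n^{\rm fw}\gtrsim n^{-\delta/(2-\delta)}$.*

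We first show that resampling one bridge near the boundary changes the solution.

**Lemma 10.** *Let $0<h\le1$. Let two Brownian motions on $[0,h]$ have the same endpoint and independent bridges. The corresponding solutions from a common point of $[0,h]$ satisfy $\mathbb E|X_h-X_h'|\ge ch$.*

*Proof.* By scaling, we may take $h=1$, with initial value $z\in[0,1]$ and drift parameter $b'\in[-|b|,|b|]$. The solution is monotone in $z$ and in $b'$, and its mean is continuous in them. So $\mathbb E|X_1-X_1'|$ is continuous in $(z,b')$, and by compactness it suffices to show that it never vanishes.

If it vanishes, then $X_1$ is a square-integrable function of $W_1$. Now $X_t$ is an affine function of the conditional expectation of $X_1$ given the past at time $t$. Hence $X_t=\Phi(t,W_t)$ for $0<t<1$, where $\Phi$ is smooth and, being a Gaussian convolution, real analytic in its second variable $w$.

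Comparing martingale parts gives $\partial_w\Phi=2\sqrt\Phi$. Fix $t$. Since $\mathbb EX_t>0$, we have $\Phi>0$ on some interval, and there $\Phi=(w-w_0)^2$ for some $w_0$. By analyticity this holds for all $w$, which contradicts $\partial_w\Phi\ge0$. ∎

*Proof of Proposition 9.* Consider a forward method with at most $n$ evaluations on average. Let $h=1/L$ with $L\in\mathbb N$, and $t_k=kh$. Call the cell $(t_k,t_{k+1})$ *free* if the method, applied to $W$, makes no evaluation in it. Because the method is forward, this event is determined by $W$ on $[0,t_k]$.

**The coupling.** We build a second Brownian motion $W'$, and its solution $X'$ from $x_0$, cell by cell. Let $\mathcal F_k$ be the joint past at time $t_k$, and let
$$A_k=\{X_{t_k}=X'_{t_k}\le h\}.$$
If $A_k$ holds and cell $k$ is free, give $W'$ the same total increment as $W$ on this cell, with a fresh independent bridge. Otherwise copy all the increments of $W$ on the cell.

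The choice is $\mathcal F_k$-measurable, so $W'$ is a Brownian motion. It agrees with $W$ at every evaluation time, so the method returns the same value for both. Its error is therefore at least $\frac12\mathbb E|X_1-X_1'|$.

Apply (3) on the copied cells and Lemma 10 on the resampled cells. This gives

$$\mathbb E|X_1-\hat X_1|\gtrsim h\sum_{k<L}\mathbb P(A_k,\ \text{cell }k\text{ is free}).\tag{15}$$

**Counting the events $A_k$.** We claim that, for small $h$,

$$\sum_{k<L}\mathbb P(A_k)\ge c_1h^{\delta/2-1}.\tag{16}$$

For $t\le1$, let $\phi(t,x)$ be the probability that the solution started at $x$ has no zero in $[0,2-t]$. A squared Bessel process started at $x$ first hits zero at a time distributed as $x/(2\Gamma)$, where $\Gamma$ is a standard gamma variable of shape $1-\delta/2$ [4]. Hence $\phi$ increases in $x$, lies in $(0,1)$ for $x>0$, and satisfies $\phi(t,x)\lesssim x^{1-\delta/2}$.

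Put $U=\max(X,X')$ and $\phi_k=\phi(t_k,U_{t_k})$. Then

$$\mathbb E\phi_L-\phi_0\ge\mathbb E\phi(1,X_1)-\phi(0,x_0)=:c_*>0.\tag{17}$$

Indeed, $c_*$ is the probability that $X$, continued to time $2$, has a zero in $[0,1]$ and none in $[1,2]$.

On $A_k$, both solutions have conditional mean $O(h)$ at time $t_{k+1}$. By Jensen's inequality, $\mathbb E[\phi_{k+1}\mid\mathcal F_k]\lesssim h^{1-\delta/2}$.

Off $A_k$, both solutions use the same noise on the cell, so $U$ solves (1) there. Let $\zeta$ be its first zero after $t_k$. The Markov property gives
$$\mathbb E[\phi_{k+1}-\phi_k\mid\mathcal F_k]=\mathbb E[\phi_{k+1}\mathbf 1_{\zeta\le t_{k+1}}\mid\mathcal F_k]\lesssim h^{1-\delta/2}\,\mathbb P(\zeta\le t_{k+1}\mid\mathcal F_k).$$
If $\zeta\le t_{k+1}$, the two solutions coincide on $[\zeta,t_{k+1}]$. A solution started at zero is at most $h$ at any given time $s\le h$ with probability at least $c$. So, off $A_k$,
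$$\mathbb P(\zeta\le t_{k+1}\mid\mathcal F_k)\lesssim\mathbb P(A_{k+1}\mid\mathcal F_k).$$
Summing over $k$ and using (17), we get $c_*\lesssim h^{1-\delta/2}\sum_{k\le L}\mathbb P(A_k)$. This proves (16).

**Conclusion.** The expected number of cells that are not free is at most $n$. By (15) and (16),
$$\mathbb E|X_1-\hat X_1|\gtrsim h\,(c_1h^{\delta/2-1}-n).$$
Taking $L=\lceil Cn^{2/(2-\delta)}\rceil$ with $C$ large gives the bound for forward methods.

For a fixed method, the cells that are not free are deterministic. Each has $\mathbb P(A_k)\lesssim h^{\delta/2}$ by Lemma 4. So
$$\mathbb E|X_1-\hat X_1|\gtrsim h\,(c_1h^{\delta/2-1}-Cnh^{\delta/2}).$$
Taking $L$ to be a large multiple of $n$ gives the bound for fixed methods. ∎
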